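\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title{Fixed-point-free monodromy and knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\hfp}{\mathit{HF}^+}
\newcommand{\hfs}{\mathit{HF}^{symp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
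Baldwin and Sivek proved that every L-space knot is determined by its $0$-trace. They asked whether the same holds for every fibered knot whose knot Floer homology has rank one in the next-to-top Alexander grading. We show that it does not: infinitely many hyperbolic knots of this kind are determined by none of their traces. We also show that the $0$-trace of a fibered knot does not determine whether the monodromy is right-veering. The proof computes knot Floer homology from the symplectic Floer homology of the monodromy, using piecewise linear models on square-tiled surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a knot $K\subset S^3$ and an integer $n$, the \emph{$n$-trace} $X_n(K)$ is the smooth oriented 4-manifold built from $B^4$ and one 2-handle, attached along $K$ with framing $n$. We say that it \emph{detects} $K$ if $X_n(J)\cong X_n(K)$ forces $J=K$. (Diffeomorphisms preserve orientation throughout.) Constructions of distinct knots with a common trace go back to Akbulut \cite{akbulut}. In the other direction, Baldwin and Sivek proved the following \cite[Theorem 1.2]{bs}:

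\begin{theorem}\label{thm:bs1}
The $0$-trace detects every L-space knot.
\end{theorem}

Their proof is dynamical. A fibered knot $K$ of genus $g\geq 1$ satisfies
\[\dim\hfkhat(K,g-1)\geq 1\]
by \cite{bvv}, where coefficients are always taken in $\F=\Z/2\Z$. Following \cite{bs}, we call $K$ \emph{ffpf}, for ``fibered and fixed-point-free,'' if equality holds. The name reflects a theorem of Ni \cite{ni-note,ni-fixed} and Ghiggini--Spano \cite{gs}, extending \cite{bhs}: the monodromy of such a knot is freely isotopic to a map without fixed points. Nontrivial L-space knots are ffpf, and the main step in the proof of Theorem \ref{thm:bs1} applies to this whole class \cite[\S2]{bs}:

\begin{theorem}\label{thm:bs2}
If $J$ and $K$ are ffpf knots with $S^3_0(J)\cong S^3_0(K)$, then $J=K$.
\end{theorem}

This led Baldwin and Sivek to pose the following \cite[Question 1.8]{bs}.

\begin{question}\label{ques}
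Does the $0$-trace detect every ffpf knot?
\end{question}

We show that the answer is no, even for hyperbolic knots, and even if one is allowed to choose the framing.

\begin{theorem}\label{thm:main}
For $g=5$ and for all sufficiently large $g$, there is a hyperbolic ffpf knot $K_g\subset S^3$ of genus $g$ which is not detected by any of its traces. That is, for every $n\in\Z$ there is a knot $J_{g,n}\neq K_g$ such that
\[X_n(J_{g,n})\cong X_n(K_g).\]
The monodromy of $K_g$ is right-veering. The knot $J_{g,0}$ is fibered and hyperbolic, and its monodromy is neither right-veering nor left-veering.
\end{theorem}

Baker--Motegi found a knot with no integral characterizing slope \cite{bm}, and Baker--Kegel--Motegi found knots which are not detected by any trace \cite{bkm}. Fibered knots with a common $0$-surgery were studied by Abe--Tagami \cite{at}. What is new in Theorem \ref{thm:main} is that the knots are ffpf. This is a real constraint, because the surgery dual of a hyperbolic ffpf knot is canonical: it is the only closed orbit of the pseudo-Anosov suspension flow on $S^3_0(K)$ that meets a fiber once. A second knot with the same $0$-surgery must therefore come from a section of the fibration which is not an orbit. We obtain such sections from fixed points of index zero.

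\begin{remark}
The knots are explicit. For instance, $K_5$ is specified by the two permutations in \eqref{eqn:perms}, and its Conway polynomial is
\[1+9z^2+20z^4+21z^6+9z^8+z^{10}.\]
\end{remark}

\subsection{Applications}

Call a fibered knot \emph{veering} if its monodromy is right-veering or left-veering. Baldwin--Ni--Sivek proved that the knot Floer complex determines this property \cite{bns}. The $0$-trace does not.

\begin{corollary}\label{cor:veering}
The $0$-trace of a hyperbolic fibered knot $K$ determines neither whether $K$ is veering nor the dimension of $\hfkhat(K,g(K)-1)$.
\end{corollary}

Passing to boundaries gives a statement about Dehn surgery.

\begin{corollary}\label{cor:slopes}
There are infinitely many hyperbolic ffpf knots with no integral characterizing slope.
\end{corollary}

Finally, every counterexample to Question \ref{ques} of genus at least three must resemble ours.

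\begin{corollary}\label{cor:sharp}
Let $K$ be an ffpf knot of genus $g\geq 3$, and let $J\neq K$ be a knot with $S^3_0(J)\cong S^3_0(K)$. Then $J$ is fibered and not veering, and $\dim\hfkhat(J,g-1)=3$.
\end{corollary}

\subsection{Proof outline}

We compute knot Floer homology by the method of \cite{bns}. The next-to-top summand of $\hfp(S^3_0(K))$ can be described in two ways. By the surgery formula, it is determined by $\hfkhat(K,g-1)$ and two differentials which record whether $K$ is veering. It is also the symplectic Floer homology of the capped-off monodromy. Comparing the two descriptions shows that a hyperbolic fibered knot of genus at least three is ffpf if its monodromy is homotopic to a map whose fixed points all have index zero (Theorem \ref{thm:criterion}).

To find such knots, we start with the 4-manifold. We take a closed genus-$g$ surface tiled by $2g+1$ squares, with three vertices $p,q,r$. The cores of its horizontal and vertical cylinders are the $2g$ vanishing cycles of an achiral Lefschetz fibration $Z\to D^2$, and each vertex gives a section. We arrange that the complement of the section through $p$ is $B^4$, and likewise for $q$. Then $Z$ is the $0$-trace of two fibered knots, $K_g$ and $J_{g,0}$.

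The monodromy of $Z$ has a piecewise linear model which fixes only the three vertices. We choose the signs of the vanishing cycles so that $p,q,r$ have indices $1,0,0$. Once $K_g$ is known to be hyperbolic, it follows that $K_g$ is ffpf and veering, whereas two explicit arcs show that $J_{g,0}$ is not veering. Changing the framing of one handle produces the knots $J_{g,n}$, which for $n\neq0$ differ from $K_g$ in their Alexander polynomials.

The piecewise linear model is a version of Thurston's construction \cite{thurston} with twists of both signs; such mapping classes were studied by Hironaka \cite{hironaka}. Eftekhary computed symplectic Floer homology for related products of twists \cite{eftekhary}. Our two handle decompositions of $Z$ are an instance of the dualizable pattern construction \cite{brakes,gm,mp}, and the use of the Torres formula for nonzero framings follows \cite{bm}.

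\subsection{Organization}

We collect the results we need from the literature in \S\ref{sec:background}, and derive the criterion for a knot to be ffpf in \S\ref{sec:criterion}. In \S\ref{sec:squares}, we study the fixed points and handle decompositions associated with square-tiled surfaces. The examples are constructed in \S\ref{sec:examples}, and the results stated above are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:background}

Let $K\subset S^3$ be a fibered knot of genus $g\geq1$, with monodromy $h:S\to S$. We write $\hat h$ for the extension of $h$ to the closed surface obtained by capping $S$ with a disk. The mapping torus of $\hat h$ is $S^3_0(K)$. The right-handed Dehn twist about a curve $c$ is denoted by $D_c$.

\subsection{Veering monodromy}\label{ssec:veering}

The map $h$ is \emph{right-veering} if for every properly embedded arc $\alpha$, the arc $h(\alpha)$ is either isotopic to $\alpha$ rel boundary, or lies to the right of $\alpha$ at both endpoints once the arcs intersect minimally. \emph{Left-veering} is defined analogously. Only the identity mapping class has both properties, and it is not the monodromy of a nontrivial knot in $S^3$.

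\begin{lemma}\label{lem:arc}
Suppose that an arc $\alpha$ meets a simple closed curve $c$ transversally in one point. If $h(\alpha)=D_c(\alpha)$, then $h$ is not left-veering. If $h(\alpha)=D_c^{-1}(\alpha)$, then $h$ is not right-veering.
\end{lemma}

\begin{proof}
The twist $D_c$ is right-veering \cite{hkm}. It does not fix $\alpha$ up to isotopy, since $D_c(\alpha)-\alpha$ represents $\pm[c]\neq0$ in $H_1(S)$. The second claim is the mirror of the first.
\end{proof}

By Thurston \cite{thurston-3}, $K$ is hyperbolic if and only if $h$ is freely isotopic to a pseudo-Anosov map $\psi$. In that case $\psi$ rotates the boundary prongs of its stable foliation, by a fraction of a full turn which is congruent mod $\Z$ to the fractional Dehn twist coefficient $c(h)$. Moreover, $K$ is veering if and only if $c(h)\neq 0$ \cite[\S3]{hkm}.

\begin{remark}\label{rmk:cap}
If $\hat h$ is a pseudo-Anosov mapping class, then $K$ is hyperbolic. Indeed, $\partial S$ is connected, so an essential non-peripheral curve in $S$ stays essential after capping. Thus $\hat h$ is reducible or periodic whenever $h$ is.
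\end{remark}

Let $d_1$ be the first differential in the spectral sequence from $\hfkhat(K)$ to $\hfhat(S^3)$. The following is \cite[Theorem 1.3 and Remark 1.4]{bns}, applied to $K$ and to its mirror. One implication is due to Baldwin--Vela-Vick \cite{bvv}.

\begin{theorem}\label{thm:bns}
The map $d_1:\hfkhat(K,g)\to\hfkhat(K,g-1)$ vanishes if and only if $h$ is right-veering. The map $d_1:\hfkhat(K,1-g)\to\hfkhat(K,-g)$ vanishes if and only if $h$ is left-veering.
\end{theorem}

\subsection{Fixed points}\label{ssec:nielsen}

The fixed points of a self-map of a compact surface are partitioned into Nielsen classes. The number of classes with nonzero total index is the \emph{Nielsen number}, and is a homotopy invariant.

An interior fixed point of a pseudo-Anosov map with $k\geq2$ prongs has index $1-k$ if the prongs are fixed, and index $1$ if they are rotated. The same formulas hold, for any $k\geq 1$, at a fixed point obtained by collapsing a boundary component with $k$ prongs. Each interior fixed point of a pseudo-Anosov map is a Nielsen class by itself \cite{bk,jg}. Hence a pseudo-Anosov map with Nielsen number zero has no interior fixed points.

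\subsection{Symplectic Floer homology}

We need two facts about the symplectic Floer homology $\hfs$ of a mapping class of a closed surface. The first is the pseudo-Anosov case of Cotton-Clay's computation \cite{cc}.

\begin{theorem}\label{thm:cc}
If $\psi$ is a pseudo-Anosov map of a closed surface of genus at least two, then
\[\dim\hfs(\psi)=\sum_{\psi(y)=y}|\ind(\psi,y)|.\]
\end{theorem}

The second combines work of Lee--Taubes \cite{lt} and Kutluhan--Lee--Taubes \cite{klt}; see \cite[\S2.3]{bns}. Here $\hfp(S^3_0(K),k)$ denotes the summand whose $\mathrm{Spin}^c$ structure has first Chern class $2k$ on the capped-off fiber.

\begin{theorem}\label{thm:lt}
If $g\geq3$, then $\hfp(S^3_0(K),g-2)\cong\hfs(\hat h)$.
\end{theorem}

\section{A criterion for ffpf knots}\label{sec:criterion}

The next proposition is a version of \cite[\S3]{bns} in which the fiber is capped with a disk. Closely related formulas appear in \cite{ni-fixed,gs}, and the first step of the proof is taken from \cite[\S4]{ni-next}.

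\begin{proposition}\label{prop:formula}
Let $K\subset S^3$ be a fibered knot of genus $g\geq 3$. Then
\[\dim\hfp(S^3_0(K),g-2)=\begin{cases}\dim\hfkhat(K,g-1),& K\text{ is veering},\\ \dim\hfkhat(K,g-1)-2,&\text{otherwise}.\end{cases}\]
\end{proposition}

\begin{proof}
Let $C$ be a reduced model for $\mathit{CFK}^\infty(K)$, so that $C(i,j)\cong\hfkhat(K,j-i)$. Set
\[k=g-2,\qquad A=C\{\max(i,j-k)\geq0\},\qquad B=C\{i\geq0\}.\]
By \cite[\S4.8]{os}, the group $\hfp(S^3_0(K),k)$ is the homology of the mapping cone of a sum $v^++h^+:A\to B$. Here $v^+$ is the projection, and $h^+$ is homogeneous of degree $2k$ less than that of $v^+$.

The map $v^+_*$ surjects onto $H_*(B)\cong\F[U,U^{-1}]/U\F[U]$, because it is $U$-equivariant and an isomorphism in large degrees. Let $\lambda$ be a homogeneous $\F$-linear right inverse. Then $\lambda h^+_*$ lowers degree by $2k>0$. The degrees in $H_*(A)$ are bounded below, so $1+\lambda h^+_*$ is invertible. From
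\[v^+_*+h^+_*=v^+_*\circ(1+\lambda h^+_*)\]
we see that $v^+_*+h^+_*$ is surjective, with kernel isomorphic to $\ker v^+_*$. Therefore
\[\hfp(S^3_0(K),k)\cong\ker v^+_*\cong H_*(C\{i<0,\ j\geq g-2\})\]
as vector spaces.

The last complex has the form
\[C(-1,g-1)\longrightarrow C(-1,g-2)\longrightarrow C(-2,g-2).\]
The middle term is $\hfkhat(K,g-1)$. The outer terms are one-dimensional and are related by multiplication by $U$, so their gradings differ by two and there is no differential from one to the other. The two arrows are the two maps in Theorem \ref{thm:bns}, the second by the symmetry exchanging $i$ and $j$. Thus exactly one arrow is nonzero if $K$ is veering, and both are nonzero otherwise. Each nonzero arrow lowers the dimension of the homology by two.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g\geq3$. Suppose that its monodromy $h$ is homotopic to a map with finitely many fixed points, all in the interior of $S$ and all of index zero. Then $K$ is veering and ffpf, and $\hat h$ is a pseudo-Anosov mapping class.
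\end{theorem}

\begin{proof}
The Nielsen and Lefschetz numbers of $h$ are both zero. So the pseudo-Anosov representative $\psi$ has no interior fixed points, and $h$ has trace $1$ on $H_1(S)$.

Collapse $\partial S$ to a point $y$. Then $\psi$ descends to a representative $\hat\psi$ of $\hat h$ whose only fixed point is $y$. By the Lefschetz formula, $y$ has index $2-1=1$. If $\psi$ fixed its $k\geq1$ boundary prongs, this index would be $1-k\leq0$. Hence the prongs are rotated. It follows that $c(h)\notin\Z$, so $K$ is veering. It also follows that $k\geq2$, so $\hat\psi$ is pseudo-Anosov. Proposition \ref{prop:formula} and Theorems \ref{thm:lt} and \ref{thm:cc} now give
\[\dim\hfkhat(K,g-1)=\dim\hfp(S^3_0(K),g-2)=\dim\hfs(\hat\psi)=1.\qedhere\]
\end{proof}

\section{Square-tiled surfaces}\label{sec:squares}

Let $Q$ be a subset of $\{1,\dots,g\}^2$. We call its elements \emph{squares} and write $ij$ for $(i,j)$. \emph{Row $i$} consists of the squares with first entry $i$, and \emph{column $j$} of those with second entry $j$. We assume that their sizes $m_i$ and $n_j$ are positive. Let $\rho$ and $\sigma$ be permutations of $Q$ whose orbits are the rows and the columns, respectively.

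Take a unit square for each $s\in Q$. Glue the right side of $s$ to the left side of $\rho(s)$, and the top of $s$ to the bottom of $\sigma(s)$, by translations. We assume that the resulting closed oriented surface $\Sigma$ is connected and has genus $g$.

Write $[s]$ for the vertex at the lower left corner of $s$. The lower right corner is $[\rho(s)]$, the upper left corner is $[\sigma(s)]$, and the upper right corner is
\begin{equation}\label{eqn:vertex}[\rho\sigma(s)]=[\sigma\rho(s)].\end{equation}
The vertices of $\Sigma$ are the classes of the equivalence relation on $Q$ generated by \eqref{eqn:vertex}.

Row $i$ forms a horizontal cylinder with core $a_i$, and column $j$ forms a vertical cylinder with core $b_j$. These curves meet once if $ij\in Q$ and are disjoint otherwise. Each side of a square crosses exactly one of the $2g$ curves, in one point. In particular, the left side $\ell(s)$ of $s=ij$ runs from $[s]$ to $[\sigma(s)]$ and crosses $a_i$.

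Finally, choose signs $\eps_1,\dots,\eps_g\in\{\pm1\}$, and set
\[D_A=\prod_i D_{a_i}^{\eps_i},\qquad D_B=\prod_j D_{b_j}^{\eps_j},\qquad h=D_A\circ D_B.\]
We call the square $ij$ \emph{mixed} if $\eps_i\neq\eps_j$.

\subsection{A piecewise linear model}

Let $f_A$ act on the $i$th horizontal cylinder $(\R/m_i\Z)\times[0,1]$, and let $f_B$ act on the $j$th vertical cylinder $[0,1]\times(\R/n_j\Z)$, by the respective matrices
\begin{equation}\label{eqn:shears}
\begin{pmatrix}1&\eps_im_i\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-\eps_jn_j&1\end{pmatrix}.
\end{equation}
These define homeomorphisms of $\Sigma$ which are isotopic to $D_A$ and $D_B$ rel vertices. The fixed set of $f_A$ is the union of the horizontal sides, and that of $f_B$ is the union of the vertical sides. Let $f=f_A\circ f_B$. Near a vertex, $\Sigma$ is a Euclidean cone and $f$ commutes with scaling, so $f$ acts on the circle of rays leaving that vertex.

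\begin{lemma}\label{lem:fixed}
The fixed points of $f$ are the vertices of $\Sigma$. One can mark a pair of opposite corners in each mixed square so that the index of every vertex $y$ is
\[\ind(f,y)=1-\#\{\text{marked corners at }y\}.\]
If $y$ is not a corner of a mixed square, then $f$ fixes no ray leaving $y$.
\end{lemma}

\begin{proof}
Suppose that $f(y)=y$, so that $f_B(y)=f_A^{-1}(y)$. If $y$ is in the interior of a side, then exactly one of $f_A$ and $f_B$ fixes it, which is impossible. If $y$ is in the interior of the square $ij$, then $f_B(y)$ lies on both the vertical and the horizontal circle through $y$. These circles meet only at $y$, since row $i$ and column $j$ share only one square. Then $f_B(y)=y$, which is also impossible. So $y$ is a vertex, and every vertex is clearly fixed.

The cone at $y$ is a cyclic union of at least four quadrants. The map $f_A$ fixes the horizontal rays and acts by a nontrivial shear on each half-plane between consecutive horizontal rays. The same is true of $f_B$ and the vertical rays. Suppose that $f$ fixes a ray $R$, so that $f_B(R)=f_A^{-1}(R)$. As before, $R$ is neither horizontal nor vertical, so it lies in an open quadrant, belonging to some square $ij$. The ray $f_B(R)$ lies in both open half-planes containing this quadrant, and hence in the quadrant itself.

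Thus $R$ is an eigenray, with positive eigenvalue, of the product of the matrices in \eqref{eqn:shears}. This product has determinant $1$ and trace $2-\eps_i\eps_jm_in_j$, so it has a positive eigenvalue only if $ij$ is mixed. That proves the last claim.

If $ij$ is mixed, then the product has trace greater than $2$. Both matrices map each of the two quadrants $\{\eps_ix_1x_2>0\}$ into itself, and these quadrants contain the expanding eigenrays. Mark the two corresponding corners of the square. Then the rays at $y$ which are fixed and stretched by $f$ correspond bijectively to the marked corners at $y$.

Identify the cone with the plane by rescaling angles, and let a point $w$ travel counterclockwise around $y$. The vector $f(w)-w$ points radially outward exactly when $w$ is on a fixed, stretched ray. Such a ray attracts nearby rays, so at these moments the vector passes the outward direction clockwise. Its winding number is therefore that of the outward direction, namely $1$, minus the number of these rays.
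\end{proof}

\subsection{Handle decompositions}

Let $Z$ be the 4-manifold obtained from $\Sigma\times D^2$ by attaching 2-handles along the curves $a_i$ in one fiber of $\Sigma\times\partial D^2$, and along the curves $b_i$ in another. The handles along $a_i$ and $b_i$ have framing $-\eps_i$ relative to the fiber.

For a nonempty set $V$ of vertices, let $\Sigma_V$ be the complement of small open disks about the points of $V$. Let $W_V\subset Z$ be the union of $\Sigma_V\times D^2$ with the 2-handles. This is an achiral Lefschetz fibration, whose boundary has the open book decomposition $(\Sigma_V,h)$; see \cite[Chapter 8]{gompf-stipsicz}. We recover $Z$ from $W_V$ by attaching, for each $y\in V$, the product $H_y$ of the disk about $y$ with $D^2$. This is a 2-handle attached along a binding component with the page framing.

\begin{lemma}\label{lem:ball}
Let $y$ be a vertex, and let $T$ be a spanning tree of the graph formed by the vertices and sides of $\Sigma$. Order the curves $a_i,b_j$ as $c_1,\dots,c_{2g}$, and for each $k$ choose a side $e_k\not\subset T$ which crosses $c_k$. Suppose that the paths in $T$ from $y$ to the endpoints of $e_k$ cross only curves $c_l$ with $l<k$. Then
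\[W_y\cong B^4\quad\text{and}\quad W_{y,y'}\cong S^1\times B^3\]
for any vertex $y'\neq y$. In particular, $Z$ is the $0$-trace of a fibered knot in $S^3$ with fiber $\Sigma_y$ and monodromy $h$.
\end{lemma}

\begin{proof}
A regular neighborhood of $T$ is a disk. Truncate each $e_k$ where it enters this disk, and continue both ends parallel to $T$ until they reach $\partial\Sigma_y$. This can be done so as to give pairwise disjoint arcs $\alpha_1,\dots,\alpha_{2g}\subset\Sigma_y$ which miss the other vertices. By hypothesis, $\alpha_k$ meets $c_k$ once and is disjoint from $c_l$ for $l>k$. The arcs are therefore linearly independent in $H_1(\Sigma_y,\partial\Sigma_y)$, so they cut $\Sigma_y$ into a disk.

Let $S_k$ be the result of cutting $\Sigma_y$ along $\alpha_1,\dots,\alpha_k$. It contains $c_l$ for all $l>k$. Let $W^k$ be the union of $S_k\times D^2$ with the 2-handles along these curves. Then $W^{k-1}$ is obtained from $W^k$ by attaching a 1-handle with cocore $\alpha_k\times D^2$, followed by a 2-handle along $c_k$ which runs over it once. These handles cancel, so
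\[W_y=W^0\cong W^{2g}=S_{2g}\times D^2\cong B^4.\]
For $W_{y,y'}$ the argument is the same, except that $S_{2g}$ is an annulus. The last claim holds because $Z=W_y\cup H_y$ and the page framing of a connected binding is the Seifert framing.
\end{proof}

\begin{remark}\label{rmk:basis}
The intersection matrix of the $\alpha_k$ with the $c_l$ is triangular with diagonal entries $\pm1$. So under the hypotheses of Lemma \ref{lem:ball}, the curves $a_i,b_j$ form a basis of $H_1(\Sigma;\Z)$.
\end{remark}

\section{The examples}\label{sec:examples}

\subsection{Construction}\label{ssec:construction}

For $g=5$, we take eleven squares, glued according to
\begin{equation}\label{eqn:perms}
\begin{aligned}
\rho&=(11\ \ 14\ \ 12)\,(21\ \ 22\ \ 23)\,(31)\,(41\ \ 44)\,(51\ \ 55),\\
\sigma&=(11\ \ 51\ \ 41\ \ 21\ \ 31)\,(12\ \ 22)\,(23)\,(14\ \ 44)\,(55).
\end{aligned}
\end{equation}
The relations \eqref{eqn:vertex} identify the last two entries in each column of the table
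\[
\begin{array}{c|ccccccccccc}
s&11&12&14&21&22&23&31&41&44&51&55\\\hline
\rho\sigma(s)&55&23&41&31&11&21&14&22&12&44&51\\
\sigma\rho(s)&44&51&22&12&23&31&11&14&21&55&41
\end{array}
\]
and so there are three vertices:
\[p=\{12,21,31\},\qquad q=\{11,14,22,23,41,51\},\qquad r=\{44,55\}.\]

To pass from $g$ to $g+1$, let $s$ be the square $21$ if $g=5$, and the square $(g,g)$ if $g>5$. Insert a new square $s'$ in the row of $s$, immediately to the left of $s$. Add a second square $s''=(g+1,g+1)$, which forms row $g+1$ by itself and column $g+1$ together with $s'$. The relations \eqref{eqn:vertex} for the new squares read
\[[s']=[s]\quad\text{and}\quad[s'']=[\sigma(s)].\]
The old relations change only in that one occurrence of $s$ becomes $s'$ and one occurrence of $\sigma(s)$ becomes $s''$. Hence there are still three vertices, and the corners of the old squares are unchanged. By induction $[s]=[\sigma(s)]=p$, and every corner of a new square is at $p$.

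For each $g\geq5$ we now have a connected surface $\Sigma$ with $2g+1$ squares and three vertices, which therefore has genus $g$. We choose the signs
\[\eps_5=-1,\qquad \eps_i=+1\ \text{ for }i\neq5.\]
The only mixed square is $51$. Its two left corners are at $q$ and its two right corners are at $r$. We will use the following sides:
\begin{equation}\label{eqn:sides}
\begin{array}{c|cccccc}
\text{side}&\ell(21)&\ell(22)&\ell(23)&\ell(11)&\ell(14)&\ell(51)\\\hline
\text{endpoints}&p,p&q,p&q,q&q,q&q,r&q,q\\
\text{curve crossed}&a_2&a_2&a_2&a_1&a_1&a_5
\end{array}
\end{equation}

\begin{lemma}\label{lem:twoballs}
We have $W_p\cong W_q\cong B^4$ and $W_{p,q}\cong S^1\times B^3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ball} with $T=\ell(22)\cup\ell(14)$, $c_1=a_2$ and $c_2=a_1$. Take $e_1=\ell(21)$ if $y=p$ and $e_1=\ell(23)$ if $y=q$, and take $e_2=\ell(11)$. Since $T$ crosses only $c_1$ and $c_2$, the remaining choices are arbitrary.
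\end{proof}

Define $K_g\subset\partial W_p=S^3$ to be the attaching circle of $H_p$. It is fibered of genus $g$, with open book $(\Sigma_p,h)$. Let $H_p^n$ be the 2-handle attached along the same circle with its framing increased by $n$. Then
\[X_n(K_g)=W_p\cup H_p^n=W_{p,q}\cup H_q\cup H_p^n.\]

Since $W_{p,q}\cup H_p=W_q$ is a ball, the attaching circle of $H_p$ in $\partial W_{p,q}=S^1\times S^2$ has a surgery to $S^3$. By Property R \cite{gabai}, it is isotopic to $S^1\times\{\mathrm{pt}\}$. Therefore $W_{p,q}\cup H_p^n\cong B^4$ for every $n$. Define $J_{g,n}$ to be the attaching circle of $H_q$ in the boundary of this ball. The intersection form shows that $H_q$ is attached with framing $n$, so
\begin{equation}\label{eqn:traces}X_n(J_{g,n})\cong X_n(K_g).\end{equation}
Note that $J_{g,0}$ is fibered, with open book $(\Sigma_q,h)$.

\subsection{Alexander polynomials}

Let $N(u)$ be the $g\times g$ matrix whose $(i,j)$ entry is $1$ if $ij\in Q$ and $0$ otherwise, except that the $(2,1)$ entry is $u$. Let $N^*=N(u^{-1})^T$ and $E=\operatorname{diag}(\eps_1,\dots,\eps_g)$. Define
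\[M_g(u)=ENEN^*,\qquad P_g(x,u)=\det\big(xI+M_g(u)\big),\qquad P_g(x)=P_g(x,1).\]
By Remark \ref{rmk:basis}, we have $\det N(1)=\pm1$, and so $P_g(0)=1$.

\begin{lemma}\label{lem:alex}
Let $x=t-2+t^{-1}$. The symmetrized Alexander polynomials of our knots are
\[\Delta_{K_g}(t)=P_g(x)\quad\text{and}\quad\Delta_{J_{g,n}}(t)=P_g(x,t^n).\]
These are different for every $n\neq0$.
\end{lemma}

\begin{proof}
First, $M_g(u^{-1})^T=EM_g(u)E$, so $P_g(x,u^{-1})=P_g(x,u)$.

Orient the vertical sides upward, and let $\omega\in H^1(\Sigma_{p,q};\Z)$ be given by intersection with $\ell(22)-\ell(21)$. By \eqref{eqn:sides}, this class vanishes on all the $a_i$ and $b_j$, and is $\pm1$ on each boundary circle. So the curves lift to the corresponding infinite cyclic cover, whose deck group we write as $\langle u\rangle$. The cover is a union of sheets, each a copy of $\Sigma_{p,q}$ cut along $\ell(21)$ and $\ell(22)$. We can choose the lifts to lie in one sheet, except that the lift of $a_2$ moves to an adjacent sheet while it crosses the square $21$.

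For a suitable choice of generator $u$, the equivariant intersection matrix of the lifts of the $a_i$ with those of the $b_j$ is then $N(u)$. This matrix is nonsingular, so the lifts form a basis of the $2g$-dimensional space $H_1(\Sigma_{p,q};\Q(u))$. By the Picard--Lefschetz formula, the product $\tilde h$ of the lifted twists acts in this basis by
\[\begin{pmatrix}I&EN\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-EN^*&I\end{pmatrix}=\begin{pmatrix}I-M_g&EN\\-EN^*&I\end{pmatrix}.\]
Its characteristic polynomial is
\[\det\big((t-1)^2I+tM_g(u)\big)=t^gP_g(x,u).\]
The same computation on $H_1(\Sigma_p;\Q)$, with $u=1$, gives $\Delta_{K_g}$.

Let $Y\subset\partial W_{p,q}$ be the mapping torus of $h$ on $\Sigma_{p,q}$. For each $n$, it is the exterior in $S^3$ of the link formed by $J_{g,n}$ and the belt circle $C_n$ of $H_p^n$. The class $\omega$ extends over $W_{p,q}$. Together with the fibration class, it identifies $H_1(Y)$ with the free abelian group on $t$ and $u$. Here $u^{\pm1}$ is represented by a boundary circle of $\Sigma_{p,q}$, and $t$ by $\{\mathrm{pt}\}\times\partial D^2$ in either boundary torus. By Milnor's formula for the torsion of a mapping torus \cite{milnor}, the two-variable Alexander polynomial of $Y$ is $\det(t-\tilde h)$ up to units.

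The meridian of $C_n$ represents $ut^{\pm n}$, up to inversion. The circle $C_n$ itself represents $t$, which generates the homology of the exterior of $J_{g,n}$. So the linking number is $\pm1$, and the Torres formula \cite{torres} says that $\Delta_{J_{g,n}}$ is obtained by setting $u=t^{\mp n}$. The result $P_g(x,t^n)$ is symmetric and equals $1$ at $t=1$, so it is correctly normalized.

Finally, $u$ occurs only in the second row of $M_g(u)$ and $u^{-1}$ only in the second column, each to the first power. By the symmetry noted at the start,
\[P_g(x,u)=P_g(x)+(u-2+u^{-1})R_g(x)\]
for some polynomial $R_g$. The coefficient of $x^{g-2}$ in $P_g(x,u)$ is the sum of the principal $2\times2$ minors of $M_g(u)$. The off-diagonal entries of the second row are monomials or zero, except for the $(2,1)$ entry, which is $1+u$. So the only one of these minors that depends on $u$ is the one with indices $1,2$, and it is a constant minus $(1+u)(1+u^{-1})$. Hence $R_g\neq0$, which proves the last claim.
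\end{proof}

When $g=5$, we have
\[N(1)=\begin{pmatrix}1&1&0&1&0\\1&1&1&0&0\\1&0&0&0&0\\1&0&0&1&0\\1&0&0&0&1\end{pmatrix},\qquad
M_5(1)=\begin{pmatrix}3&2&1&2&1\\2&3&1&1&1\\1&1&1&1&1\\2&1&1&2&1\\-1&-1&-1&-1&0\end{pmatrix},\]
and therefore
\begin{align*}
P_5(x)&=x^5+9x^4+21x^3+20x^2+9x+1,\\
t^5\Delta_{K_5}(t)&=t^{10}-t^9-6t^8+26t^7-50t^6+61t^5-50t^4+26t^3-6t^2-t+1.
\end{align*}

\begin{lemma}\label{lem:divide}
The polynomial $\Delta_{K_5}$ does not divide $\Delta_{K_6}$.
\end{lemma}

\begin{proof}
Let $e\in\Z^5$ be the second standard basis vector. Then
\[M_6(1)=\begin{pmatrix}M_5(1)+ee^T&e\\e^T&1\end{pmatrix}.\]
It follows that $P_6(x)=(x+1)P_5(x)+xG(x)$, where $G$ is the $(2,2)$ cofactor of $xI+M_5(1)$. The polynomials $xG$ and $P_5$ are monic of degree five with different constant terms, so $P_5$ does not divide $xG$.
\end{proof}

\subsection{Hyperbolicity}

\begin{lemma}\label{lem:five}
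The knot $K_5$ is hyperbolic.
\end{lemma}

\begin{proof}
The reduction of $P_5$ mod $2$ is $x^5+x^4+x^3+x+1$. This has no root in $\F$ and is not divisible by $x^2+x+1$, so $P_5$ is irreducible.

Let $\tau$ be a root of $\Delta_{K_5}$, so that $\xi=\tau-2+\tau^{-1}$ is a root of $P_5$. Then $\tau$ satisfies a quadratic equation over $\Q(\xi)$ with discriminant $\xi(\xi+4)$. The norm of this discriminant is $P_5(0)P_5(-4)=221$, which is not a square. So $\tau$ has degree ten, and $t^5\Delta_{K_5}$ is irreducible. Since $P_5(-4)>0$, the polynomial $P_5$ has a root less than $-4$. Thus $t^5\Delta_{K_5}$ has a root off the unit circle, and is not cyclotomic. It is also visibly not a polynomial in $t^k$ for any $k>1$.

By \cite[Lemma 5.1]{cb}, a mapping class of a closed surface is pseudo-Anosov if its characteristic polynomial on $H_1$ has these three properties. Now apply Remark \ref{rmk:cap}.
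\end{proof}

\begin{proposition}\label{prop:hyp}
The knot $K_g$ is hyperbolic for all sufficiently large $g$.
\end{proposition}

\begin{proof}
Write $K=K_5$, with fiber $S$ and monodromy $h_5$, and let $\alpha\subset S$ be the nonseparating arc given by $\ell(21)$. We first show that the $K_g$ form a twist family.

The fiber of $K_g$ is obtained from $S$ by plumbing on a chain of $2(g-5)$ annuli, with cores $b_6,a_6,\dots,b_g,a_g$, starting along $\alpha$. The new curves are disjoint from $b_1,\dots,b_5$, so the monodromy is a product of $h_5$ and the right-handed twists about the new curves. In the sequence
\[h_5,\ D_{b_6},\ D_{a_6},\ \dots,\ D_{b_g},\ D_{a_g},\]
only consecutive terms can fail to commute, so the conjugacy class of the product does not depend on the order of the factors.

Now regard a neighborhood of $\alpha$ in $S\subset S^3$ as the half-twisted band at a positive crossing, with cocore $\alpha$. Replacing this crossing by $2(g-5)+1$ consecutive positive crossings plumbs on the same chain of positive Hopf bands. Hence $K_g$ is obtained from $K$ by $g-5$ full twists along an unknot $\gamma$. This unknot bounds a disk $D\supset\alpha$ which meets $K$ only at the endpoints of $\alpha$, with the same sign at both.

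By the hyperbolic Dehn surgery theorem, it suffices to show that the exterior $\mathcal{E}$ of $K\cup\gamma$ is hyperbolic. It is irreducible because the linking number is $\pm2$, and it is not Seifert fibered because $K$ is hyperbolic. By \cite{thurston-3}, it remains to rule out an essential torus $T\subset\mathcal{E}$.

Suppose there is one, and write $S^3=V\cup_TV'$ with $K\subset V$. The pair of pants $D\cap\mathcal{E}$ is incompressible, since its boundary curves are nonzero in $H_1(\mathcal{E})$. So we may assume that every circle of $T\cap D$ is essential in both $T$ and $D\cap\mathcal{E}$. If there is such a circle, then an innermost one bounds a disk $D'\subset D\cap V$. In that case $V$ is a solid torus with meridian disk $D'$, and $K$ meets $D'$ either once, or twice with the same sign.

\underline{Case 1: $\gamma\subset V'$.} Then $T$ meets $D$. If $K$ meets $D'$ once, then $K$ is the core of $V$ with a local knot tied in it. This local knot is nontrivial, as $T$ is not peripheral, and it is a connected summand of both $K_5$ and $K_6$. Since $K_5$ is prime, the summand is $K_5$, contradicting Lemma \ref{lem:divide}.

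If $K$ meets $D'$ twice, then the circles of $T\cap D$ are concentric in $D$. The outermost one shows that $\gamma$ is parallel in $V'$ to a meridian of $V$. If $V$ were unknotted, then $\gamma$ would be a core of $V'$ and $T$ would be peripheral. So $K$ is a satellite with winding number two, contradicting Lemma \ref{lem:five}.

\underline{Case 2: $\gamma\subset V$.} Then $V'$ is the exterior of a nontrivial knot and $V$ is a solid torus. The unknot $\gamma$ has winding number zero in $V$.

Suppose that $K$ has nonzero winding number. Since $K$ is hyperbolic, it is then a core of $V$. Curves in $V'$ have linking number zero with $\gamma$, so twisting along $\gamma$ does not change their linking numbers with $K$. Therefore $K_6$ lies with winding number one in a solid torus knotted as $K_5$. This implies that $\Delta_{K_5}$ divides $\Delta_{K_6}$, again contradicting Lemma \ref{lem:divide}.

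So $K$ has winding number zero, and $T$ is disjoint from $D$. Then $T$ is an incompressible torus in the exterior of $K\cup D$, which is also the exterior of $K\cup\alpha$. It lifts to the infinite cyclic cover given by linking with $K$. That cover is a chain of copies of $S\times[0,1]$, glued along copies of $S$ cut open along $\alpha$. The fundamental group of this subsurface is a free factor of $\pi_1(S)$, so every finite portion of the chain has free fundamental group. It cannot contain an incompressible torus, a contradiction.
\end{proof}

\section{Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_g$ and $J_{g,n}$ be the knots from \S\ref{ssec:construction}. They have the same $n$-trace by \eqref{eqn:traces}. By Lemma \ref{lem:five} and Proposition \ref{prop:hyp}, $K_g$ is hyperbolic for $g=5$ and for all sufficiently large $g$. Fix such a $g$.

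Each pair of opposite corners of the mixed square $51$ has one corner at $q$ and one at $r$. By Lemma \ref{lem:fixed}, the map $f$ has index zero at $q$ and at $r$, and fixes no ray leaving $p$. Replace $p$ by its circle of rays. Then $f$ becomes a homeomorphism of $\Sigma_p$, homotopic to $h$, whose only fixed points are $q$ and $r$. Theorem \ref{thm:criterion} shows that $K_g$ is ffpf and veering, and that $\hat h$ is pseudo-Anosov. The knot $J_{g,0}$ has the same capped-off monodromy, so it is hyperbolic by Remark \ref{rmk:cap}.

Vertical sides are disjoint from the curves $b_j$, so \eqref{eqn:sides} gives
\[h(\ell(21))=D_{a_2}(\ell(21)),\qquad h(\ell(23))=D_{a_2}(\ell(23)),\qquad h(\ell(51))=D_{a_5}^{-1}(\ell(51)).\]
The side $\ell(21)$ gives a properly embedded arc in $\Sigma_p$. By Lemma \ref{lem:arc}, the monodromy of $K_g$ is not left-veering, and so it is right-veering. The sides $\ell(23)$ and $\ell(51)$ give properly embedded arcs in $\Sigma_q$, and the same lemma shows that the monodromy of $J_{g,0}$ is neither left-veering nor right-veering. In particular, $J_{g,0}\neq K_g$. For $n\neq0$, we have $J_{g,n}\neq K_g$ by Lemma \ref{lem:alex}.
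\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:veering}]
The hyperbolic fibered knots $K_5$ and $J_{5,0}$ have the same $0$-trace, and only the first is veering. Proposition \ref{prop:formula} then gives
\[\dim\hfkhat(J_{5,0},4)=\dim\hfkhat(K_5,4)+2=3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slopes}]
The boundary of $X_n(K)$ is $S^3_n(K)$, and the knots in Theorem \ref{thm:main} have distinct genera.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The knot $J$ is fibered of genus $g$ by \cite{gabai}. Since dimensions are nonnegative, Proposition \ref{prop:formula} shows that $K$ is veering and that $\hfp(S^3_0(K),g-2)$ has dimension one. Applying the proposition to $J$, we find that either $J$ is veering and ffpf, or $J$ is not veering and $\dim\hfkhat(J,g-1)=3$. The first possibility is excluded by Theorem \ref{thm:bs2}.
\end{proof}

\end{document}
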